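\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Cabling Conjecture for reducible homology spheres]
{The Cabling Conjecture for knots in reducible homology $3$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cabling Conjecture predicts that only cabled knots in $S^3$ have reducible Dehn surgeries.
Its analogue is known to fail in some reducible rational homology spheres.
We prove that it holds in every reducible integral homology sphere.
In particular, when a hyperbolic $3$-manifold has two reducible Dehn fillings, neither is a homology sphere.
This gives closed homology spheres in which no hyperbolic knot has a non-trivial reducible surgery,
and proves a conjecture of Baker and Hoffman for homology spheres.
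\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a compact, connected, orientable $3$-manifold with a torus $T$ in its boundary.
Attaching a solid torus $V_\gamma$ whose meridian is the slope $\gamma$ on $T$ gives the Dehn filling $M(\gamma)$.
We write $\Delta(\alpha,\beta)$ for the geometric intersection number of two slopes.
A basic problem \cite{Go2} is to decide when two fillings can both contain essential spheres, disks, annuli or tori,
and how this depends on the global topology of $M$.
For annuli and tori, Lee and Teragaito \cite{LT} studied the dependence on the number of boundary components.
Here we consider two essential spheres, and the dependence on homology.

A knot is \textit{cabled\/} if it lies on the boundary of a solid torus and runs at least twice longitudinally.
This torus determines the \textit{cabling slope}, and surgery along it creates a lens space summand.
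Gonz\'alez-Acu\~na and Short \cite{GS} conjectured that every reducible surgery on a non-trivial knot in $S^3$ arises in this way.
This is known, for example, for satellite knots \cite{Sc}, strongly invertible knots \cite{E}, alternating knots \cite{MT},
knots with at most five bridges \cite{Gr}, and surgeries giving sums of lens spaces \cite{Gre}.

The same question makes sense for a knot with irreducible exterior in any $3$-manifold.
Scharlemann \cite{Sc} answered it when the manifold is boundary-reducible, or contains a sphere which bounds no rational homology ball.
Reducible rational homology spheres are not covered by his theorem.
Gordon and Luecke \cite{GL2} proved that two reducible fillings have distance one,
and hyperbolic manifolds with two such fillings do exist \cite{GLi,EW,HM}.
Baker and Hoffman \cite[Question 4]{BH} asked which $3$-manifolds contain no hyperbolic knot with a non-trivial reducible surgery.
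They conjectured that closed manifolds with at least three summands have this property \cite[Conjecture 5]{BH}.
To our knowledge, it has not been established for any closed rational homology sphere.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a reducible integral homology $3$-sphere, and let $K\subset\Sigma$ be a knot with irreducible exterior.
If a non-trivial surgery on $K$ is reducible, then $K$ is cabled and the slope is the cabling slope.
In particular, if a hyperbolic $3$-manifold has two reducible Dehn fillings, then neither is a homology sphere.
\end{theorem}

Thus the conjecture of Baker and Hoffman holds for homology spheres, and two summands are already enough.
The proof ends with Grushko's theorem for $\pi_1(\Sigma)$, so it does not settle the conjecture in $S^3$.

Section \ref{sec:pre} introduces the graphs of intersection, and states Theorem \ref{thm:gen}, by which a web of a certain kind carries all of $\pi_1(\Sigma)$.
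The key is Proposition \ref{prop:key} in Section \ref{sec:types}.
It sharpens the great web theorem of Gordon and Luecke by producing two interlaced webs, with a bound on the faces that they cut out of the other sphere.
In Section \ref{sec:rank} we deduce that $\pi_1(\Sigma)$ has too few generators to be a free product of perfect groups.
Theorem \ref{thm:gen} is proved in Sections \ref{sec:conn} and \ref{sec:disconn}.
Non-hyperbolic knots are handled in Section \ref{sec:nonhyp}.

\section{Preliminaries}\label{sec:pre}

Neither $S^3$ nor $S^1\times S^2$ is counted as a lens space. We use the following known results.

\begin{theorem}\label{thm:known}
Let $X$ be a compact, connected, orientable, irreducible $3$-manifold.
Let $\alpha\ne\beta$ be slopes on a torus in $\partial X$, and suppose that $X(\beta)$ is reducible.
\begin{itemize}
\item[(1)] If $X$ is boundary-irreducible and $X(\alpha)$ is boundary-reducible, then the core of $V_\alpha$ is cabled, with cabling slope $\beta$.
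\item[(2)] If $X$ is hyperbolic and $\partial X$ consists of at least three tori, then $X(\alpha)$ is irreducible.
\item[(3)] If $X(\alpha)$ is reducible, then $\Delta(\alpha,\beta)=1$.
\item[(4)] If $X(\alpha)$ is a reducible homology sphere, then $X(\beta)$ has a lens space summand.
\end{itemize}
\end{theorem}

\begin{proof}
(1) is contained in \cite[Theorem 6.1]{Sc}.
(2) follows from \cite[Corollary 2.4]{Ga1}; see \cite[Sections 4 and 5]{Go2}.
(3) is proved in \cite{GL2}.
(4) follows from \cite{GL1} and \cite{Pa}: the graph on a reducing sphere of $X(\alpha)$ contains a great web, and hence a Scharlemann cycle.
See \cite[Section 2]{Z}.
\end{proof}

Until the end of Section \ref{sec:disconn}, $M$ is hyperbolic with $\partial M=T$.
We suppose, aiming at a contradiction, that $\Sigma=M(\mu)$ is a reducible homology sphere and that $N=M(\rho)$ is reducible for some $\rho\ne\mu$.
Let $K$ be the oriented core of $V_\mu$.
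By Theorem \ref{thm:known}, $\Delta(\mu,\rho)=1$ and the cyclic group $H_1(N)$ is finite.
Hence closed orientable surfaces in $\Sigma$ and $N$ separate.
Since $M$ contains no cable space adjacent to $T$, the conclusion of Theorem \ref{thm:known}(1) never holds for slopes on $T$ and a submanifold $X\subset M$.

Choose reducing spheres $\widehat P\subset N$ and $\widehat Q\subset\Sigma$ which meet $V_\rho$ and $V_\mu$ in as few meridian disks as possible.
Let $P=\widehat P\cap M$, $Q=\widehat Q\cap M$ and $p=|\partial P|$.
These surfaces are essential, and $p>2$.
We arrange that their boundaries meet minimally, and that no arc or circle of $P\cap Q$ is trivial in either surface.
The meridian disks and the arcs are the vertices and edges of graphs $G_P\subset\widehat P$ and $G_Q\subset\widehat Q$.

The vertices of $G_Q$ are denoted by $u,v$, and are also regarded as points of $K$.
The vertices of $G_P$ are denoted by $x,y$, and are called \textit{labels}.
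Each pair $(v,x)$ determines exactly one edge endpoint.
Its edge is the \textit{$x$-edge at $v$}, and is directed away from $v$.
Orient $P$ and $Q$, and let $\varepsilon(v)=\pm1$ be the sign of $v\in K\cap\widehat Q$.
Projection along meridians identifies the component $\partial x$ of $\partial P$ with $K$; let $\varepsilon(x)=\pm1$ be its degree.
Vertices of equal sign are \textit{parallel}.
The \textit{character\/} of $(v,x)$ is $\varepsilon(v)\varepsilon(x)$.
The \textit{parity rule\/} says that the two endpoints of an edge have opposite characters.

A \textit{Scharlemann cycle\/} in $G_Q$ bounds a disk face whose vertices are parallel and whose edges all join the same two labels.
All Scharlemann cycles have the same pair of labels \cite{GL2}.
We call these two labels \textit{special}, and the other $p-2$ labels \textit{regular}.

\begin{lemma}\label{lem:xcycle}
If $x$ is regular, then no directed cycle of $x$-edges bounds a closed disk in $\widehat Q$ all of whose vertices are parallel.
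\end{lemma}

\begin{proof}
This is due to Hoffman \cite{Ho}. Such a disk contains an $x$-face, so it is also excluded by \cite[Theorem 4.5]{LOT}.
\end{proof}

Fix a point $\infty\in\widehat Q-G_Q$.
A \textit{web\/} is a connected subgraph $\Lambda\subset G_Q$ whose vertices are parallel, and which contains every edge between its vertices.
The \textit{holes\/} of $\Lambda$ are its complementary regions not containing $\infty$.
The union $D_\Lambda$ of $\Lambda$ and its holes is contractible.
A \textit{ghost\/} is an endpoint, at a vertex of $\Lambda$, of an edge not in $\Lambda$.
We call $\Lambda$ \textit{tight\/} if
\begin{itemize}
\item its holes contain no vertices;
\item it has one ghost with each regular label, and no other ghost;
\item for each regular $x$, its $x$-edges form a spanning tree directed toward the vertex with ghost $x$, called the \textit{root\/} for $x$.
\end{itemize}
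The next observation is due to Gordon and Luecke; see \cite[Section 2]{Z}.

\begin{lemma}\label{lem:tight}
Suppose that all vertices in the holes of a web $\Lambda$ are parallel to those of $\Lambda$.
Then $\Lambda$ has at least $p-2$ ghosts. If it has exactly $p-2$, then it is tight.
\end{lemma}

\begin{proof}
Let $x$ be regular, and follow $x$-edges from any vertex in $D_\Lambda$.
By Lemma \ref{lem:xcycle}, the path leaves $D_\Lambda$, and it does so at a ghost with label $x$.
If there are only $p-2$ ghosts, then none leads into a hole.
A path starting in a hole could then never leave, so the holes contain no vertices.
\end{proof}

The edges of a tight web with $n$ vertices, together with all labels, form a subgraph $\Gamma\subset G_P$.
It is bipartite by the parity rule, and each regular label has valence $n-1$.
A special label has no ghost, so its edges contain a directed cycle, which encloses a Scharlemann cycle \cite[Lemma 2.6.2]{CGLS}.
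Thus $n\ge2$, and the two special labels are adjacent in $\Gamma$.

\begin{theorem}\label{thm:gen}
If $\Lambda$ is a tight web, then $\pi_1(V_\mu\cup D_\Lambda)\to\pi_1(\Sigma)$ is surjective.
\end{theorem}

The proof is postponed to Sections \ref{sec:conn} and \ref{sec:disconn}.

\section{A pair of webs}\label{sec:types}

\begin{proposition}\label{prop:key}
There are disjoint tight webs $\Lambda$ and $\Lambda'$, on $\widehat Q$ or on a parallel copy of it, with the following properties.
\begin{itemize}
\item[(1)] The vertices of $\Lambda$ and $\Lambda'$ alternate along $K$.
\item[(2)] Let $\Gamma,\Gamma'$ be the corresponding graphs on $\widehat P$.
The corners of an $s$-sided disk face of $\Gamma\cup\Gamma'$ contain at most $s-2$ ghosts of $\Lambda$ and $\Lambda'$ in total.
\end{itemize}
\end{proposition}

The proof follows the induction in \cite[Section 2]{GL1}.
Lemmas \ref{lem:index}--\ref{lem:restrict} are versions of its index count, derivative and inherited type.
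We give the details, because we need more than the conclusion stated there.

For a non-empty set $L$ of vertices of $G_Q$, let $G(L)\subset G_P$ consist of all labels and all edges incident in $G_Q$ to $L$.
An \textit{$L$-type\/} is an orientation of each arc of $K-L$.
A point of $L$ is a \textit{peak\/} if both adjacent arcs point toward it, and a \textit{valley\/} if both point away.
Peaks and valleys alternate along $K$.

A type orients every corner of $G(L)$.
A side of an edge is a \textit{reversal\/} if the two corners adjacent to that side both point toward it, or both point away.
The type is \textit{admissible\/} if every disk face of $G(L)$ has a reversal.
In the language of \cite{GL1}, this means that the type is not represented.
If $G_P$ represented all types, then $H_1(\Sigma)$ would have torsion \cite{GL1,Pa}.
Hence there is an admissible type on the set of all vertices.

The \textit{defect\/} of an edge is the number of its two sides which are not reversals.
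An endpoint at a peak (resp.\ valley) is \textit{unmatched\/} if the other endpoint of its edge is not at a peak (resp.\ valley).
An edge with one unmatched endpoint has defect one, and an edge with two has defect two.

\begin{lemma}\label{lem:index}
Fix an admissible $L$-type.
\begin{itemize}
\item[(1)] The total defect of $G(L)$ is at most $2p-4$.
\item[(2)] Let $E$ be a disk obtained by cutting $P$ along some edges of $G(L)$, and suppose that $r$ of its sides are reversals.
Then the edges of $G(L)$ inside $E$ have total defect at most $r-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Each face $f$ has an even number of reversals, and hence at least $2\chi(f)$.
If $E$ contains $e$ edges with total defect $d$, summing over the faces in $E$ gives $2(1+e)\le r+2e-d$.
For the whole of $P$, it gives $2(2-p+e)\le 2e-d$.
\end{proof}

Let $\tau$ be an $L$-type whose set $C$ of peaks is non-empty.
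Let $L_0\subset L$, possibly empty, and let $\eta=\pm1$.
Define an $(L_0\cup C)$-type $d^\eta_{L_0}\tau$ as follows.
An arc of $K-(L_0\cup C)$ contains at most one valley $v$.
If it contains one, orient it along $K$ when $\varepsilon(v)=\eta$, and against $K$ otherwise.
The remaining arcs keep their orientations.

\begin{lemma}\label{lem:deriv}
Suppose that $\tau$ is admissible, and that every edge of $G_Q$ from $L_0$ ends in $L_0\cup C$.
Then $d^\eta_{L_0}\tau$ is admissible.
\end{lemma}

\begin{proof}
Suppose that a disk face $E$ of $G(L_0\cup C)$ has no reversal for the new type.
Let $a$ be the number of valleys of $\tau$ in the interiors of its corners.
These endpoints all have the same character, so they are unmatched.

Now orient the corners of $E$ by $\tau$.
We claim that at each side at least one adjacent corner points toward the side.
This is clear if the side has an endpoint in $C$.
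Otherwise both endpoints are in $L_0$.
One corner points toward the side for the new type.
It does so for $\tau$ too, since its arc is either unchanged, or is oriented by $\tau$ from a valley toward both ends.

Thus $\partial E$ has exactly $a$ sources, and hence $a$ sinks, and the sinks are its reversals.
The edges inside $E$ have total defect at least $a$, contradicting Lemma \ref{lem:index}(2).
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $\tau$ be an admissible $L$-type, and let $\emptyset\ne L_0\subset L$.
Suppose that the valleys outside $L_0$ are parallel, and that every edge from $L_0$ ends in $L_0\cup W$, where $W$ is a set of parallel peaks.
Then there is an admissible $L_0$-type.
\end{lemma}

\begin{proof}
Let $\eta$ be the sign of $W$, and $\eta'$ the sign of the valleys outside $L_0$.
For an arc $I$ of $K$, its \textit{tops\/} are its interior peaks together with those endpoints toward which $\tau$ points within $I$.
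Put
\[
m(I)=\eta\sum_{\text{tops}}\varepsilon(v)+\eta'\sum_{\text{interior valleys}}\varepsilon(v).
\]
The number of tops exceeds the number of interior valleys by one, so $m(I)$ is odd.
Orient an arc $I$ of $K-L_0$ along $K$ if $m(I)>0$, and against $K$ otherwise.
If a corner of $G(L_0)$ is a proper subarc $I'$ of $I$, it has an endpoint in $W$.
This point is a top of both $I$ and $I'$ and contributes $+1$, as does every valley.
Hence $m(I)$ and $m(I')$ are both positive.
So every corner is oriented according to the sign of its own $m$.

Suppose that an $s$-sided disk face $E$ of $G(L_0)$ has no reversal for this type.
Then the $s$ numbers $\varepsilon(x)m(I')$, for the corners $I'\subset\partial x$ of $E$, have the same sign.
So their sum has absolute value at least $s$.

On the other hand, this sum is $\eta$ times the sum of the characters of the tops, plus $\eta'$ times that of the valleys.
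By the parity rule, an edge inside $E$ contributes at most its defect for $\tau$ in absolute value.
A side of $E$ contributes $0$ if it is a reversal for $\tau$, and $\pm1$ otherwise.
With $r$ reversals and total defect $d$, we get $s\le d+s-r$.
This contradicts Lemma \ref{lem:index}(2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Consider the set of all vertices, together with the vertex sets of those holes of webs which contain a vertex not parallel to the web.
Among these sets, choose a smallest one, $L$, which has an admissible type $\tau_1$.
If a web has its vertices in $L$, then the vertex set of each of its holes is a proper subset of $L$.
Therefore:
\begin{itemize}
\item[($*$)] Lemma \ref{lem:tight} applies to a web in $L$, provided that each non-empty vertex set of one of its holes has an admissible type.
\end{itemize}

Case (A): $\tau_1$ has no peak.
Then it is induced by an orientation of $K$.
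An edge joining non-parallel vertices of $G_Q$ joins parallel labels, and so has defect two.
By Lemma \ref{lem:index}(1), at most $p-2$ such edges are incident to $L$.

Choose $v\in L$, not parallel to the surrounding web if there is one.
Let $\Lambda$ be the largest web containing $v$.
It lies in $L$, and its ghosts belong to edges of defect two, so it has at most $p-2$ ghosts.
By Lemma \ref{lem:index}(2), the orientation of $K$ gives an admissible type on each non-empty subset of $L$.
Hence $\Lambda$ is tight by ($*$).
Also by Lemma \ref{lem:index}(2), an $s$-sided disk face of $\Gamma$ contains at most $(s-2)/2$ ghosts.
We take $\Lambda'$ to be a parallel copy of $\Lambda$.

Case (B): $\tau_1$ has a peak.
If a type $\tau$ has valleys of both signs, then $d^\eta_\emptyset\tau$ again has a peak, and is defined on a smaller set.
Changing $\eta$ reverses this new type, which exchanges its peaks and valleys.
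Thus, after possibly reversing $\tau_1$, there is a sequence of admissible types
\[
\tau_{i+1}=d^{\eta_i}_\emptyset\tau_i\qquad(1\le i<k)
\]
such that $\tau_k$ has a peak, its peaks are parallel, and its valleys are parallel.
Moreover, the reverse of $\tau_k$ is also the last term of such a sequence.
Let $C_i$ and $A_i$ be the sets of peaks and valleys of $\tau_i$.

Let $\Lambda$ be a component of the subgraph of $G_Q$ spanned by $C_k$, and let $L_0\ne\emptyset$ be the vertex set of one of its holes.
Set $\tau_1'=\tau_1$ and $\tau'_{i+1}=d^{\eta_i}_{L_0}\tau'_i$, with peaks $C_i'$ and valleys $A_i'$.
As in \cite[2.1.2]{GL1}, we have
\begin{equation}\label{eq:incl}
C_i\subset C_i',\qquad A_i'-L_0\subset A_i .
\end{equation}
Indeed, assume this for $i$, and let $c\in C_i$.
An arc of $K-(L_0\cup C_i')$ adjacent to $c$ either contains no point of $A_i'$ and still points toward $c$,
or contains a point of $A_i'\cap A_i$ and is oriented alike by $\tau_{i+1}$ and $\tau'_{i+1}$.
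Hence $C_{i+1}\subset C'_{i+1}$.
If $c\in A'_{i+1}-L_0$, then $c\in C_i'$ and both adjacent arcs contain points of $A_i'\cap A_i$.
A point of $C_i$ lies between these two, and it must be $c$.
So $c\in A_{i+1}$, which proves \eqref{eq:incl}.

Every edge from $L_0$ ends in $L_0$ or in $\Lambda$, and the vertices of $\Lambda$ lie in every $C_i'$.
So $\tau'_k$ is admissible by Lemma \ref{lem:deriv}.
By \eqref{eq:incl} and Lemma \ref{lem:restrict}, there is an admissible $L_0$-type.
It follows from ($*$) that $\Lambda$ has at least $p-2$ ghosts.
By reversing $\tau_k$, the same holds for each component of the subgraph spanned by $A_k$.

The ghosts of these webs are the unmatched endpoints for $\tau_k$, and there are at most $2p-4$ of them by Lemma \ref{lem:index}(1).
Hence $C_k$ and $A_k$ each span a single web with exactly $p-2$ ghosts.
These two webs are tight, their vertices alternate, and (2) follows from Lemma \ref{lem:index}(2).
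\end{proof}

\section{Three generators}\label{sec:rank}

Take $\Lambda$ and $\Lambda'$ as in Proposition \ref{prop:key}.
In this section, corners and faces are those of the bipartite graph $\Gamma\cup\Gamma'$.
A \textit{bigon\/} or \textit{square\/} is a disk face with two or four sides.
Let $\nu(x)$ be the number of corners at $x$ which are not in bigons.

\begin{lemma}\label{lem:vertex}
There is a regular label $x$ such that either $\nu(x)\le2$, or $\nu(x)=3$ and some square has a corner at $x$.
\end{lemma}

\begin{proof}
Give weight $1/2-1/s$ to each corner of an $s$-sided disk face, and weight $1/2$ to every other corner.
Let $\kappa(x)$ be $1$ minus the sum of the weights at $x$.
A corner outside a bigon has weight at least $1/4$, and at least $1/3$ unless it is in a square.
So it suffices to find a regular $x$ with $\kappa(x)>0$.

If the graph is connected, then $\sum\kappa(x)=2$ by Euler's formula.
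No label is surrounded by bigons, because $p>2$.
Hence the special labels contribute less than $2$.

Otherwise, at least two components lie in disks missing the rest of the graph.
One of them contains no special label, and the sum of $\kappa$ over its labels is $1$.
\end{proof}

Let $\overline\pi$ be the quotient of $\pi_1(\Sigma)$ by the normal closure of all elements of order two.

\begin{proposition}\label{prop:rank}
The group $\overline\pi$ is generated by three elements.
\end{proposition}

\begin{proof}
Number the vertices of $\Lambda\cup\Lambda'$ by $\mathbb Z/2n$ along $K$, so that those of $\Lambda$ are even.
Let $t_v$ be the arc of $K$ from $v$ to $v+1$.
Shrinking $D_\Lambda$ and $D_{\Lambda'}$ shows that $V_\mu\cup D_\Lambda\cup D_{\Lambda'}$ is homotopy equivalent to a graph with two vertices and the $2n$ edges $t_v$.
By Theorem \ref{thm:gen}, its fundamental group maps onto $\pi_1(\Sigma)$.

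The boundary of a disk face gives a closed path in this graph which is null-homotopic in $\Sigma$.
A corner containing $g$ ghosts contributes $g+1$ consecutive letters $t_v$.
An edge of a web joins parallel vertices $v,u$ of the same parity.
Hence the letters adjacent to one side of it, the \textit{upper\/} side, are $t_v$ and $t_u$, and those adjacent to its \textit{lower\/} side are $t_{v-1}$ and $t_{u-1}$.
A bigon contains no ghost by Proposition \ref{prop:key}(2), so it says that two letters are homotopic.

Choose $x$ by Lemma \ref{lem:vertex}, and identify letters according to the bigons at $x$.
That is, identify $t_v$ with $t_u$ for each $x$-edge $vu$ whose upper side is in a bigon.
The $x$-edges form two trees, and exactly $\nu(x)$ of them are not used.
So $\nu(x)+2$ letters remain, and $\pi_1(\Sigma)$ has $\nu(x)+1$ generators.
We may therefore assume that $\nu(x)=3$ and that a square $f$ has a corner $I$ at $x$.

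Because the $x$-edges form a forest, the two letters adjacent to the upper side of an unused edge remain distinct.
The same identifications can be described using lower sides, so this also holds for lower sides which are not in bigons.
Thus, at each end of $I$, the letter of $I$ differs from the neighboring letter of $\partial f$.

The square contains at most two ghosts, and its boundary word has even length.
Write $a_i$ for letters of one parity and $b_i$ for letters of the other.
Up to cyclic permutation, inversion, and inverting every letter, the word is one of the following, where parentheses mark the long corners:
\[
\begin{array}{ll}
\text{(i) } a_1a_2^{-1}a_3a_4^{-1}, & \text{(ii) } (a_1b_1a_2)\,a_3^{-1}a_4a_5^{-1},\\[2pt]
\text{(iii) } (a_1b_1)\,b_2^{-1}\,(b_3a_2)\,a_3^{-1},\qquad & \text{(iv) } (a_1b_1)(b_2^{-1}a_2^{-1})\,a_3a_4^{-1}.
\end{array}
\]
If some letter occurs exactly once after cancellation, we can eliminate it, leaving three generators.
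This happens in (ii) and (iii), and in (iv) when $b_1\ne b_2$.
If $b_1=b_2$ in (iv), then $I$ is one of the short corners, and the word reduces to (i).
In (i), we may assume that $I$ gives $a_1$, so $a_1\ne a_2,a_4$.
Then some letter occurs exactly once, unless the word is $(a_1a_2^{-1})^2$.
In that case $a_1a_2^{-1}$ is trivial in $\overline\pi$, and we can again eliminate a letter.
\end{proof}

\begin{proposition}\label{prop:hyp}
No hyperbolic knot in a reducible homology sphere has a non-trivial reducible surgery.
\end{proposition}

\begin{proof}
The manifold $\Sigma$ has at least two prime summands other than $S^3$.
By geometrization, the fundamental group of each is a non-trivial perfect group, which is torsion-free or binary icosahedral.
The only involution of the binary icosahedral group is central, with quotient $A_5$.
So $\overline\pi$ is a free product of at least two non-trivial perfect groups.
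None of these is cyclic, so $\overline\pi$ needs at least four generators by Grushko's theorem.
This contradicts Proposition \ref{prop:rank}.
\end{proof}

\section{Case where $\Gamma$ is connected}\label{sec:conn}

We turn to Theorem \ref{thm:gen}.
From now on, $\Lambda$ is a single tight web with $n$ vertices, and $\Gamma\subset G_P$ is its graph.
Take a regular neighborhood of the union of $T$, $D_\Lambda\cap M$ and the disk faces of $\Gamma$.
Let $Z\subset M$ be the result of filling its boundary spheres with balls.
The group $\pi_1(Z)$ is carried by $T$ and the edges of $\Lambda$.
Hence it is enough to prove that $\pi_1(Z)\to\pi_1(M)$ is surjective.

\begin{lemma}\label{lem:carry}
Let $X\subset M$ be a compact connected submanifold containing a collar of $T$.
If $X(\rho)$ contains a sphere which is essential in $N$, then $\pi_1(X)\to\pi_1(M)$ is surjective.
\end{lemma}

\begin{proof}
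We modify $X$ by the following operations.
\begin{itemize}
\item If a sphere in $X$ bounds no ball in $X$, add the ball it bounds in $M$.
\item If $\partial X-T$ compresses outside $X$, add a $2$-handle along the compressing disk.
\item If $\partial X-T$ compresses in $X$, cut along the disk and keep the component containing $T$.
\end{itemize}
None of these enlarges the image of $\pi_1(X)$ in $\pi_1(M)$.
Each preserves the hypothesis.
For the third, surger the sphere off the disk; one resulting sphere is essential in $N$, and it cannot lie in the irreducible manifold $M$.
The process terminates, as each step simplifies $\partial X$.
Thus we may assume that $X$ is irreducible and that $\partial X-T$ is incompressible in $M$.

Suppose that $X\ne M$.
A torus in $\partial X-T$ would be parallel to $T$, so $X(\rho)$ would lie in a solid torus in $N$, which is impossible.
Hence each component of $\partial X-T$ has genus at least two.
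The complement of $X$ is irreducible and boundary-irreducible, while $\Sigma$ is reducible.
So $X(\mu)$ is reducible or boundary-reducible.
Since $X(\rho)$ is reducible, Theorem \ref{thm:known}(1) excludes the latter.

Now we use a device of Luecke; see \cite[Remark 4.2]{Wu}.
To each component of $\partial X-T$, attach a hyperbolic manifold with that surface as geodesic boundary and with two further boundary tori \cite{My}.
Since $X$ is atoroidal, the result is hyperbolic, and it is bounded by at least three tori.
Its fillings along $\mu$ and $\rho$ are both reducible, contradicting Theorem \ref{thm:known}(2).
\end{proof}

\begin{proposition}
Theorem \ref{thm:gen} holds if $\Gamma$ is connected.
\end{proposition}

\begin{proof}
All faces of $\Gamma$ are disks, so $\widehat P\subset Z(\rho)$. Apply Lemma \ref{lem:carry}.
\end{proof}

\section{Case where $\Gamma$ is disconnected}\label{sec:disconn}

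Let $\Gamma_0,\Gamma_1,\dots$ be the components of $\Gamma$, where $\Gamma_0$ contains the special labels.
Let $P_j$ and $\widehat P_j$ be the corresponding components of $P\cap Z$ and $\widehat P\cap Z(\rho)$.
At least two of the $\widehat P_j$ are disks, so we may assume that $\widehat P_1$ is a disk.
Its boundary $c$ lies on $\partial Z-T$.
There are labels on both sides of $c$, so $c$ is essential in $P$, and hence in $M$.

\subsection{The boundary of $Z$}

Put $G=\pi_1(Z/T)$. Each oriented edge of $\Lambda$ represents an element of $G$.
Since $D_\Lambda$ is simply connected, there are elements $g_v\in G$ such that an edge from $v$ to $u$ represents $g_v^{-1}g_u$.
In particular, for any regular $x$, the $x$-edges generate $G$.

\begin{lemma}\label{lem:null}
Each $P_j$ is null-homologous in $H_2(Z,\partial Z)$.
\end{lemma}

\begin{proof}
The sum of these classes is zero, because $P$ separates $M$. So we may assume that $j\ne0$.
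Number the labels of $\Gamma_j$ by $1,\dots,m$ in their cyclic order on $T$.
They all have valence $n-1$, and $\Gamma_j$ is bipartite, so their signs sum to zero.
Thus the class $\varphi\in H^1(Z)$ dual to $P_j$ vanishes on $T$, and defines a homomorphism on $G$.
Put $\ell(x)=\varepsilon(1)+\dots+\varepsilon(x-1)+\varepsilon(x)/2$.
Up to an overall sign, an edge of $\Gamma_j$ from $(v,x)$ to $(u,y)$ satisfies
\begin{equation}\label{eq:height}
\varphi(g_u)-\varphi(g_v)=\ell(x)-\ell(y).
\end{equation}

The edges of $\Gamma_j$ form a connected spanning subgraph $\Lambda_j\subset\Lambda$ in the plane $\widehat Q-\infty$.
It has $e=m(n-1)/2$ edges and $e-n+1$ bounded faces.
We count as in Klyachko's car lemma \cite{Kl}.
Traverse the boundaries of all faces in the direction in which labels decrease along the corners.
To a side running from label $x$ to label $y$, assign the integer $b\in\{0,\dots,m-2\}$ congruent to $y-x-1$ modulo $m$.
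The two sides of an edge have sum $m-2$.

A bounded face contains no ghost, so the sum around it is a multiple of $m$.
This sum is not zero, since otherwise the boundary would be a directed cycle of $x$-edges for one regular $x$.
But
\[
(m-2)e-m(e-n+1)=0 .
\]
Hence $b=0$ on every side of the unbounded face.
Such a side joins consecutive labels of opposite signs, on which $\ell$ agrees.
By \eqref{eq:height}, $\varphi(g_v)$ is constant on the boundary of the unbounded face, which contains the roots for all labels of $\Gamma_j$.

If $x$ maximizes $\ell$, then $\varphi(g_v)$ does not decrease along $x$-edges, so it is at most its value at the root.
A label minimizing $\ell$ gives the opposite inequality.
So $\varphi(g_v)$ is constant on $\Lambda$, and $\varphi=0$.
\end{proof}

The next argument is in the spirit of the deficiency bound in \cite{BNS}, with a left order in place of a real character.

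\begin{lemma}\label{lem:chi}
$\chi(Z)\ge-1$.
\end{lemma}

\begin{proof}
Since $\widehat P_1$ is a disk, there are $h_x\in G$, for the labels $x$ of $\Gamma_1$, such that each edge of $\Gamma_1$ from $(v,x)$ to $(u,y)$ satisfies
\[
g_v^{-1}g_u=h_x^{-1}h_y .
\]
Let $G^{(k)}$ be the rational derived series of $G$ \cite{Ha}.
Choose $k$ so that each of the finitely many elements $h_x^{-1}h_y$ which lies in $G^{(k)}$ also lies in $G^{(k+1)}$.
The group $\overline G=G/G^{(k)}$ is poly-(torsion-free abelian).
So it is left-orderable, and $\mathbb Q\overline G$ is an Ore domain \cite[Section 2]{COT}.
Bars will denote images in $\overline G$.

Let $H=H_1(Z,T;\mathbb Q\overline G)$.
As $\partial Z\ne T$, the pair $(Z,T)$ has homology only in degrees one and two.
Hence the rank of $H$ over the skew field of fractions is at least $-\chi(Z)$.
We show that it is at most one.

Lifting paths gives a map $\delta\colon G\to H$ with $\delta(gg')=\delta(g)+\overline g\,\delta(g')$, which takes a generating set of $G$ to a generating set of $H$.
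It vanishes on $G^{(k+1)}$, so $\delta(h_x)$ depends only on $\overline h_x$.
Form a connected graph whose vertices are the elements $\overline h_x$, and whose edges are the images of the edges of $\Gamma_1$, with loops discarded.
If it has one vertex, then $H=0$.
Otherwise, take a block $B$ containing at most one cut vertex.
Choose a left order on $\overline G$.
After reversing it if necessary, the largest vertex $\overline h_x$ of $B$ is not a cut vertex.
Multiplying all $h_y$ on the left, we may assume that $h_x=1$.

Let $S$ be the set of vertices of $B$ other than $1$.
Then $S$ contains all neighbors of $1$, consists of elements less than $1$, and spans a connected subgraph.
For $s=\overline h_y\in S$, write $\delta_s=\delta(h_y)$.
The $\delta_s$ generate $H$, because the $x$-edges generate $G$.

Consider an edge from $(v,y)$ to $(u,y')$ with $s=\overline h_y$ and $s'=\overline h_{y'}$ in $S$.
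If $w$ is the root for $x$, then
\[
\delta_{s'}-\delta_s=s\,\delta(g_v^{-1}g_w)-s'\,\delta(g_u^{-1}g_w).
\]
Following $x$-edges from $v$ and from $u$ expresses $g_v^{-1}g_w$ and $g_u^{-1}g_w$ as products of elements $h_z$ with $\overline h_z\in S\cup\{1\}$.
So the right side is a combination of the $\delta_{s''}$, $s''\in S$, whose coefficients are supported on elements less than $1$.
By connectedness, the same is true of $\delta_s-\delta_{s_0}$ for a fixed $s_0\in S$ and every $s\in S$.

Thus, modulo $\delta_{s_0}$, the remaining generators satisfy a square system of relations $I-A$, where the entries of $A$ are supported on elements less than $1$.
Suppose that $\lambda=\lambda A$ for a non-zero row vector $\lambda$ over $\mathbb Q\overline G$.
By left-invariance, every element in the support of $\lambda A$ is smaller than the largest element in the support of $\lambda$, a contradiction.
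So the relations are independent, and $H$ has rank at most one.
\end{proof}

\subsection{The genus two surface}

By Lemma \ref{lem:null}, the essential curve $c$ separates the component $F$ of $\partial Z$ containing it.
So $F$ is not a torus.
As $\partial Z$ contains no sphere, Lemma \ref{lem:chi} shows that $F$ has genus two and that all other components of $\partial Z$ are tori.
Let $R$ be the closure of the component of $M-Z$ bounded by $F$, and let $X=\mathrm{cl}(M-R)$.

The edges of $\Gamma$ are essential arcs of $P$, so $Z$ does not lie in a collar of $T$.
Since $M$ is hyperbolic, every other component of $M-Z$ is therefore a solid torus or lies in a ball.
Hence $\pi_1(Z)$ and $\pi_1(X)$ have the same image in $\pi_1(M)$.

Let $R_c$ be $R$ with a $2$-handle attached along $c$. Its boundary consists of two tori.

\begin{lemma}\label{lem:Rc}
$R_c$ is irreducible and boundary-irreducible.
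\end{lemma}

\begin{proof}
The exterior of $c$ in $M$ is irreducible, and it is boundary-irreducible because it has two boundary tori.
Its $\rho$-filling is boundary-reducible, since $c$ bounds the disk $\widehat P_1$.
By Theorem \ref{thm:known}(1), its $\mu$-filling, which is the exterior of $c$ in $\Sigma$, is irreducible.
Let $\Sigma_0$ be the result of longitudinal surgery on $c\subset\Sigma$.
Since $H_1(\Sigma_0)=\mathbb Z$, Theorem \ref{thm:known}(4) shows that $\Sigma_0$ is irreducible.

The longitudinal framing of $c$ is the one given by $F$.
Thus $\Sigma_0$ is the union of $R_c$ and another connected manifold along the two tori of $\partial R_c$.
Each torus is non-separating in the irreducible manifold $\Sigma_0$, and so is incompressible.
The lemma follows.
\end{proof}

\begin{proposition}
Theorem \ref{thm:gen} holds if $\Gamma$ is disconnected.
\end{proposition}

\begin{proof}
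Regard a thin neighborhood of $\widehat P_1$ as the $2$-handle.
Then $N=R_c\cup Y$, where $Y$ is $X(\rho)$ cut along $\widehat P_1$.
Consider essential oriented spheres $O\subset N$, transverse to $\partial Y$, such that the boundary of each component of $O\cap Y$ is null-homologous in $\partial Y$.
The sphere $\widehat P$ is one of them.
Indeed, the boundary of a component of $\widehat P\cap Y$ is a union of sets $\partial P_j\cap F$, which are null-homologous in $F$ by Lemma \ref{lem:null} and miss $c$.

Choose such a sphere $O$ with $|O\cap\partial Y|$ minimal.
Suppose that some curve of $O\cap\partial Y$ is trivial in $\partial Y$.
Surgery along an innermost one gives two spheres, at least one of which is essential.
The surgery only caps off a boundary curve of a component of $O\cap Y$, so the homological condition persists.
This contradicts minimality.

So all curves of $O\cap\partial Y$ are essential in $\partial Y$.
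If there are any, take an innermost disk on $O$.
It cannot lie in $R_c$ by Lemma \ref{lem:Rc}, nor in $Y$ by the homological condition.
Thus $O$ misses $\partial Y$.
As $R_c$ is irreducible, $O\subset Y\subset X(\rho)$.
By Lemma \ref{lem:carry}, $\pi_1(X)$ maps onto $\pi_1(M)$, and hence so does $\pi_1(Z)$.
\end{proof}

This completes the proofs of Theorem \ref{thm:gen} and Proposition \ref{prop:hyp}.

\section{Non-hyperbolic knots}\label{sec:nonhyp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M$ be the exterior of $K$, with meridian $\mu$, and let $M(\rho)$ be reducible with $\rho\ne\mu$.
By Proposition \ref{prop:hyp}, $M$ is not hyperbolic.
If $M$ were Seifert fibered, its base would be a disk.
Each filling would then be irreducible, $S^1\times S^2$, or a sum of lens spaces, and $\Sigma$ is none of these.
So $M$ has a non-trivial torus decomposition.
Let $X$ be the piece containing $\partial M$.
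Since $M(\mu)$ and $M(\rho)$ are reducible, each of $X(\mu)$ and $X(\rho)$ is reducible or a solid torus.

Suppose that both are solid tori.
Then $K$ is a braid in $X(\mu)$ with winding number $w\ge2$ \cite{Ga2}, and the meridians of the two solid tori have distance at least $w^2$ \cite{Go1}.
This contradicts Theorem \ref{thm:known}(3) for $\mathrm{cl}(M-X)$.

Suppose that both are reducible.
Then $X$ is not Seifert fibered, since any filling other than the one along the fiber would be a Seifert fibered manifold with boundary.
So $X$ is hyperbolic.
By Theorem \ref{thm:known}(2) and (1), it has exactly one other boundary torus $T'$, which is incompressible in $X(\mu)$ and in $X(\rho)$.
Thus each of these manifolds is the sum of a closed manifold other than $S^3$ and an irreducible manifold with incompressible boundary $T'$.
The latter summand has at most one $S^3$ filling \cite{GL1}.
Since $X(\mu)$ is a homology solid torus, infinitely many slopes on $T'$ turn it into a homology sphere.
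For all but finitely many of them, filling $X$ along $T'$ gives a hyperbolic manifold whose $\mu$- and $\rho$-fillings are reducible.
This contradicts Proposition \ref{prop:hyp}.

Hence one of $X(\mu)$ and $X(\rho)$ is a solid torus and the other is reducible.
By Theorem \ref{thm:known}(1), the reducing slope is a cabling slope, so that filling has a lens space summand.
As $\Sigma$ is a homology sphere, this slope is $\rho$.
Therefore $K$ is cabled, with cabling slope $\rho$.
\end{proof}

\end{document}
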